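\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Refraction strategies under arbitrary Parisian delays]{Optimality of refraction strategies under Parisian ruin with arbitrary implementation delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Optimal dividends, bounded dividend rates, Parisian ruin, general delays, L\'evy processes, Wiener--Hopf factorization, log-convexity}

\begin{abstract}
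We study de Finetti's problem with bounded dividend rates when ruin is declared after a Parisian delay. Locas \& Renaud proved that a refraction strategy is optimal for exponential delays and spectrally negative L\'evy processes with a completely monotone L\'evy density. We prove this for \emph{every} delay distribution, including fixed delays, in two settings: spectrally negative processes with a log-convex L\'evy tail, where the solution is explicit, and processes with arbitrary positive jumps whose negative jumps have a log-convex density. We then examine the natural common generalization, with arbitrary positive jumps and a log-convex tail. It is true for exponential delays, and false already for a mixture of two exponential delays.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Avram, Palmowski \& Pistorius \cite{APP}, a central question about de Finetti's dividend problem has been to find conditions on a spectrally negative L\'evy process (SNLP) under which a strategy with a single level is optimal. In the singular problem, a barrier strategy is optimal if the L\'evy density is completely monotone (Loeffen \cite{L}), more generally if it is log-convex (Kyprianou, Rivero \& Song \cite{KRS}), and more generally still if the L\'evy tail is log-convex (Loeffen \& Renaud \cite{LR}).

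When the dividend rate is bounded, barrier strategies are replaced by refraction strategies. Kyprianou, Loeffen \& P\'erez \cite{KLP} proved their optimality for completely monotone densities, and showed by an example that some condition is needed. See also \cite{SYY}.

Under Parisian ruin, a company is liquidated only when a period of negative surplus outlasts an implementation delay. The singular problem was treated by Czarna \& Palmowski \cite{CP} for a fixed delay and by Renaud \cite{R} for exponential delays. Locas \& Renaud \cite{LoR} extended the theorem of \cite{KLP} to exponential delays, which they view as a tractable substitute for a fixed delay. Their proof uses the lack of memory of the delay, the absence of positive jumps, and Bernstein's theorem. Ruin probabilities are known for much more general delays \cite{NB}, but we know of no optimality theorem for bounded rates with a nonzero delay that is not exponential. This paper provides such theorems.

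\subsection{Model, control problem and main results}

Let $X$ be a real-valued L\'evy process on a filtered probability space, started from $x$ under $\P_x$, and write $\P=\P_0$. We exclude only compound Poisson processes without drift. Let $\sigma$ be the Gaussian coefficient. Let $\nu$ and $\nu_+$ be the L\'evy measures, on $(0,\infty)$, of the sizes of the negative and positive jumps. Tails are written $\bar\nu(x)=\nu(x,\infty)$. The zero function counts as log-convex.

Fix $q,K>0$. An admissible strategy $\pi$ is a progressively measurable rate $l_t\in[0,K]$ such that $l_t=0$ whenever $U_t<0$, where
\[
U_t=X_t-L_t,\qquad L_t=\int_0^tl_s\,\dd s .
\]
An \emph{excursion} is a maximal time interval on which $U<0$. We denote the endpoints of the excursions by $g_i<d_i$. Let $\zeta$ be any random variable in $[0,\infty]$ and set $F(s)=\P(\zeta<s)$. Each excursion receives its own copy of $\zeta$, independent of the other copies and of the filtration. Ruin occurs at the first time $\kappa$ at which the age of an excursion exceeds its delay. The performance of $\pi$ is
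\[
V_\pi(x)=\E_x\int_0^{\kappa}e^{-qt}l_t\,\dd t=\E_x\int_0^\infty e^{-qt}S_tl_t\,\dd t,
\qquad S_t=\prod_{i:\,d_i\le t}\bigl(1-F(d_i-g_i)\bigr).
\]
Set $V=\sup_\pi V_\pi$. A strategy is optimal if $V_\pi=V$ on $\R$. The choice $\zeta=0$ gives classical ruin, and an exponential $\zeta$ gives the ruin time of \cite{LoR}.

The refraction strategy $\pi_b$ at level $b\ge0$ is defined by requiring, for almost every $t$,
\begin{equation}\label{refr}
l_t=K\ \text{ if } U_t>b,\qquad l_t=0\ \text{ if } U_t<b .
\end{equation}
This determines $L$ uniquely (Lemma~\ref{exist}), so it agrees with the usual definition in the setting of \cite{KLP,LoR}. We write $V_b=V_{\pi_b}$.

\begin{thm}\label{main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $\nu_+=0$ and $\bar\nu$ is log-convex, with $\zeta$ arbitrary;
\item[(B)] $\nu$ has a log-convex density, with $\nu_+$ and $\zeta$ arbitrary;
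\item[(C)] $\bar\nu$ is log-convex and $\zeta$ is exponential, with $\nu_+$ arbitrary.
\end{enumerate}
Then, for all $q,K>0$, there is $b^*\ge0$ such that $\pi_{b^*}$ is optimal.
\end{thm}

A completely monotone density is log-convex, and a log-convex density has a log-convex tail. Each of the three cases therefore contains the main theorem of \cite{LoR}. For case (A), Theorem~\ref{explicit} identifies $b^*$ and $V$.

One would like to replace (A), (B) and (C) by the single hypothesis that $\bar\nu$ is log-convex. This is impossible.

\begin{thm}\label{counter}
Let $\nu$ be finite, with a bounded nonincreasing density having a jump in $(0,\infty)$. An example is the log-convex tail $\bar\nu(x)=\max(e^{-2x},e^{-1-x})$. There are a L\'evy process whose negative jumps have L\'evy measure $\nu$, a delay whose law is a mixture of two exponential laws, and constants $q,K>0$, for which no refraction strategy is optimal.
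\end{thm}

Thus any two of the three extensions (log-convex tails, positive jumps, arbitrary delays) can be made together, but not all three. We do not know whether (C) remains true for a fixed delay.

\subsection{Contributions and outline of the paper}

With a general delay, the surplus is no longer the only state variable. The main new ingredients are the following.
\begin{itemize}
\item Lemma~\ref{identity} eliminates the age of the excursion. The delay enters the Hamilton--Jacobi--Bellman (HJB) equation only through a nonnegative term supported on $(-\infty,0)$.
\item In case (A), our candidate has the form found in \cite{KLP,LoR}. We verify it by a sign-change argument that replaces Bernstein's theorem.
\item In cases (B) and (C), there is no explicit candidate. We prove that the solution of the HJB equation is concave, using the Wiener--Hopf factorization.
\end{itemize}

Section~\ref{prelim} collects the tools. Section~\ref{secrefr} constructs refraction strategies and reduces Theorem~\ref{main} to jump diffusions. Section~\ref{secver} proves optimality, with two longer proofs left to the appendices. Section~\ref{seccounter} proves Theorem~\ref{counter}.

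\section{Preliminary results}\label{prelim}

\subsection{Regular models}

We call the model \emph{regular} if $\sigma>0$, $\nu_+$ is finite with bounded support, $\nu$ has a bounded, nonincreasing and exponentially decaying density $\eta$, and $F(s)=\int_0^s\phi$ with $\phi$ bounded. An atom of $\zeta$ at infinity is allowed. The generator of $X$ is then
\[
\Gamma g=\tfrac{\sigma^2}2g''+\gamma g'+\int\bigl(g(\cdot+z)-g\bigr)\nu_+(\dd z)+\int\bigl(g(\cdot-z)-g\bigr)\nu(\dd z).
\]
Let $\cS=W^{2,\infty}(\R)$. The resolvent $R_q$ of $X$ is a bounded map from $L^\infty$ onto $\cS$, inverse to $q-\Gamma$. This follows from the Brownian case by conditioning on the first jump. We also have a maximum principle: for $g\in\cS$ and bounded measurable functions $\beta$ and $k\ge q$,
\begin{equation}\label{max}
(k-\Gamma)g+\beta g'\ge0\ \text{ a.e.}\quad\Longrightarrow\quad g\ge0 .
\end{equation}
To see this, apply It\^o's formula after a Girsanov transformation adding the drift $-\beta(X_t)$.

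\subsection{Wiener--Hopf factors and scale functions}

We refer to \cite{B,K} for background. Write $(k*g)(x)=\int_0^\infty k(z)g(x-z)\,\dd z$. Let $\overline X$ and $\underline X$ be the running supremum and infimum of $X$, and let $\ee_r$ be an independent exponential time with rate $r>0$. In a regular model, the Wiener--Hopf factorization says that $r-\Gamma=\cK_+\cK_-=\cK_-\cK_+$ on $\cS$, where
\[
\cK_+g=g-\delta_+g'+\int\bigl(g-g(\cdot+z)\bigr)\Pi_+(\dd z),\qquad
\cK_-g=rg+\delta_-g'+\int\bigl(g-g(\cdot-z)\bigr)\Pi_-(\dd z).
\]
Here $\delta_\pm>0$ and $\Pi_\pm$ are the drifts and L\'evy measures of the killed ladder height processes. The inverses are $\cK_+^{-1}g=\E g(\cdot+\overline X_{\ee_r})$ and $\cK_-^{-1}g=\rho*g$. The function $\rho$ is the potential density of the descending ladder height process, and $r\rho$ is the density of $-\underline X_{\ee_r}$.

Comparing the jump kernels on the two sides of the factorization gives Vigon's equations \cite{V}: on $(0,\infty)$,
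\begin{equation}\label{vigon}
\bar\nu=\cK_+\bar\Pi_-,\qquad
\bar\nu_+(t)=-\delta_-\bar\Pi_+'(t)+\int_{(t,\infty)}\bigl(r+\bar\Pi_-(z-t)\bigr)\Pi_+(\dd z)\quad\text{a.e.}
\end{equation}
The measures $\Pi_\pm$ are finite, $\bar\Pi_-=\E\bar\nu(\cdot+\overline X_{\ee_r})$, and $\Pi_-$ has the Lipschitz density $\Upsilon=\E\eta(\cdot+\overline X_{\ee_r})$.

If $X$ is an SNLP with Laplace exponent $\psi$, let $\Phi$ be the positive root of $\psi=q$. The $q$-scale function $W$ vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi-q)$. It satisfies $W(x)\le e^{\Phi x}/\psi'(\Phi)$ and
\begin{equation}\label{resolvent}
R_qg(x)=\int_\R\Bigl(\frac{e^{\Phi(x-y)}}{\psi'(\Phi)}-W(x-y)\Bigr)g(y)\,\dd y .
\end{equation}
Throughout, $Y_t=X_t-Kt$. The analogues of $\Phi$ and $W$ for $Y$ are denoted by $\Phi_K$ and $\mathbb W$.

\subsection{Convexity properties}

By H\"older's inequality, sums and mixtures of log-convex functions are log-convex. We use two known results.

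\begin{lem}[{\cite[Section 2]{KRS}, \cite{LR}}]\label{known}
\emph{(i)} If a possibly killed subordinator has a log-convex L\'evy tail, then its potential measure has a nonincreasing density on $(0,\infty)$. If it has a log-convex L\'evy density, then the potential density is also convex.

\emph{(ii)} If an SNLP has a log-convex L\'evy tail, then $W'$ is log-convex on $(0,\infty)$.
\end{lem}

Hence, in a regular model, $\rho$ is nonincreasing if $\bar\nu$ is log-convex, and it is also convex if $\eta$ is log-convex. Our concavity criterion is the next lemma, which is in the spirit of Kato's inequality.

\begin{lem}\label{flux}
Let $v$ be continuous and integrable on $[0,\infty)$, and let $\Lambda$ be bounded and measurable on $[0,\infty]\times(0,\infty)$. Suppose that, for a.e.\ $t$, the function $\Lambda(\cdot,t)$ is nonincreasing on $[0,t)$ and on $(t,\infty]$, and $\Lambda(\infty,t)-\Lambda(0,t)\ge1$. Set $I(x)=\int_0^\infty\Lambda(x,t)v(t)\,\dd t$. If $I(a')\le I(a)$ for every component $(a,a')$ of $\{x>0:v(x)>0\}$, then $v\le0$.
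\end{lem}

\begin{proof}
Let $\omega(t)$ be the sum of $\Lambda(a',t)-\Lambda(a,t)$ over the components. The sum converges absolutely, with a bound independent of $t$. If $v(t)<0$, every term is nonpositive. If $t$ lies in a component $(a,a')$, the components to its left contribute at least $\Lambda(a,t)-\Lambda(0,t)$, and those to its right at least $\Lambda(\infty,t)-\Lambda(a',t)$. Then $\omega(t)\ge1$. Consequently
\[
0\ge\sum\bigl(I(a')-I(a)\bigr)=\int\omega v\ge\int v^+ .\qedhere
\]
\end{proof}

\section{Refraction strategies}\label{secrefr}

\begin{lem}\label{exist}
For each c\`adl\`ag path $X$ and each $b\ge0$, exactly one $L$ with rate in $[0,K]$ satisfies \eqref{refr}, and it is adapted to $X$. If $\tilde L$ corresponds to $(\tilde X,\tilde b)$, then
\[
\sup_{[0,t]}|L-\tilde L|\le|b-\tilde b|+\sup_{[0,t]}|X-\tilde X| .
\]
\end{lem}

\begin{proof}
When $L-\tilde L$ exceeds the right-hand side, we have $U-b<\tilde U-\tilde b$, and hence $l\le\tilde l$. This proves the bound and uniqueness. For existence, solve $\dot L^n=K\min\{1,n(X-L^n-b)^+\}$ with $L^n_0=0$. The same argument gives $|L^n-L^m|\le1/n+1/m$, and the uniform limit satisfies \eqref{refr}.
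\end{proof}

In the rest of this section, convergence of processes is almost sure and locally uniform in time.

\begin{lem}\label{exc}
Let $U=X-L$ with $L$ admissible. Let $U^n=X^n-L^n$, where $X^n\to X$, $L^n\to L$, and $L^n$ is continuous and constant on the excursions of $U^n$. Almost surely, for each bounded excursion of $U$ with endpoints $g<d$, there are excursions of $U^n$ whose endpoints satisfy $\limsup g^n\le g$ and $d^n\to d$.
\end{lem}

\begin{proof}
The law of $\overline X_{\ee_q}$ is infinitely divisible, with no drift and with L\'evy measure $\int_0^\infty t^{-1}e^{-qt}\P(X_t\in\cdot)\,\dd t$ on $(0,\infty)$. This measure is diffuse because $X$ is not compound Poisson \cite[Chapters I and VI]{B}. So $\overline X_{\ee_q}$ has no atom in $(0,\infty)$. For fixed $y>0$, the set $\{t:\overline X_t=y\}$ therefore has at most one point a.s.

Apply this after each rational time $s$, with $y=-U_s$. Almost surely, if $s\in(g,d)$, then $U_s+\sup_{[s,t]}X-X_s$ is negative for $t<d$ and positive for $t>d$. Hence the excursion of $U^n$ containing $s$ ends at a time tending to $d$. In particular, two rationals of $(g,d)$ eventually lie in the same excursion of $U^n$. Now let $s\downarrow g$.
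\end{proof}

\begin{prop}\label{reduction}
It suffices to prove Theorem~\ref{main} for regular models, with $\phi$ of bounded support in case \emph{(A)}.
\end{prop}

\begin{proof}
We begin with an upper bound. Suppose that $X^n\to X$, that $\zeta_n\to\zeta$ in law on $[0,\infty]$, and that $b_n\to b\in[0,\infty]$. Let $x_n$ be the starting point of $X^n$, and put $V_\infty=0$. We claim that
\begin{equation}\label{usc}
\limsup V^n_{b_n}(x_n)\le V_b(x).
\end{equation}
If $b=\infty$, then $L^n\to0$ and the claim is clear. Otherwise $L^n\to L$ by Lemma~\ref{exist}. In Lemma~\ref{exc}, distinct excursions of $U$ eventually correspond to distinct excursions of $U^n$, and $\limsup(1-F_n(d^n-g^n))\le1-F(d-g)$. Thus $\limsup S^n_t\le S_{t-}$. Now
\[
\int_0^\infty e^{-qt}S^n_tl^n_t\,\dd t\le\int_0^\infty e^{-qt}S_tl^n_t\,\dd t+K\int_0^\infty e^{-qt}(S^n_t-S_t)^+\dd t ,
\]
and $l^n\to l$ weakly$^*$ in $L^\infty$. The claim follows by bounded convergence.

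\emph{Step 1: general $X$.} Let $\phi$ be bounded, with bounded support in case (A). Outside $[1/n,n]$, replace $\log\bar\nu$ by its supporting lines at $1/n$ and $n$. In case (B), do this to the logarithm of the density instead. If $\nu=0$, do nothing. The resulting measure $\nu_n$ has the same log-convexity property as $\nu$, and a bounded, nonincreasing, exponentially decaying density. Moreover, $\nu_n\le\nu$ on $(0,1/n)$ and $\bar\nu_n(n)\le\bar\nu(n)$.

Remove from $X$ all jumps of absolute size outside $[1/n,n]$. Then add independent negative jumps governed by $\nu_n$ outside $[1/n,n]$, and $1/n$ times an independent Brownian motion. In both operations, compensate the small jumps. This gives regular processes $\hat X^n$ satisfying the same case of Theorem~\ref{main}. After passing to a subsequence and relabelling, $\sup_{[0,n]}|\hat X^n-X|\le1/n$ for all large $n$ a.s. Set $X^n=\hat X^n+1/n$ and $x_n=x+1/n$. We may assume that the optimal levels $b_n$, which do not depend on $x$, converge to some $b\in[0,\infty]$.

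Given a strategy $\pi$ for $X$, pay the same dividends from $X^n$ until the first time that $X^n<X$, and nothing afterwards. This is admissible. On each bounded time interval, $U^n\ge U$ for large $n$, and $U^n\to U$.

Fix $t$ with $U_t\ge0$, and $\varepsilon>0$. Choose finitely many excursions of $U$ in $[0,t]$ such that the others have total length less than $\varepsilon$. By Lemma~\ref{exc}, for large $n$ each chosen excursion contains an excursion of $U^n$, in such a way that the remaining excursions of $U^n$ in $[0,t]$ have total length less than $2\varepsilon$. Hence $S^n_t\ge(1-2\varepsilon\|\phi\|_\infty)S_t$, and so $\liminf S^n_t\ge S_t$. Fatou's lemma and \eqref{usc} give
\begin{equation}\label{sandwich}
V(x)\le\liminf V^n(x_n)\le\limsup V^n_{b_n}(x_n)\le V_b(x).
\end{equation}
If $b<\infty$, then $\pi_b$ is optimal. If $b=\infty$, then $V=0$ and every strategy is optimal. This finishes the reduction in case (C).

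\emph{Step 2: general $\zeta$.} Let $\zeta_n=\zeta+\xi/n$ if $\zeta\le n$, and $\zeta_n=\infty$ otherwise, where $\xi$ is independent and uniform on $(0,1)$. Step 1 applies to $\zeta_n$. Since $\zeta_n\ge\zeta$, we have $S^n\ge S$ for every strategy. Thus \eqref{sandwich} holds again along a subsequence, with $X^n=X$ and $x_n=x$.
\end{proof}

\section{Verification of optimality}\label{secver}

The model is assumed to be regular until Section~\ref{secexplicit}.

\subsection{A verification lemma}

Let $\tau=\inf\{t\ge0:X_t\ge0\}$ and define
\[
\cM g(x)=\one_{\{x<0\}}\E_x\bigl[e^{-q\tau}\phi(\tau)g(X_\tau);\tau<\infty\bigr].
\]
For bounded $f$ vanishing on $(-\infty,0)$, let $\cG f(x)=\E_x\int_0^\infty e^{-qt}S_tf(X_t)\,\dd t$, where $S$ is computed without dividends. By the strong Markov property,
\begin{equation}\label{ext}
\cG f(x)=\E_x\bigl[e^{-q\tau}(1-F(\tau))\,\cG f(X_\tau)\bigr],\qquad x<0 .
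\end{equation}

\begin{lem}\label{identity}
\emph{(i)} For $g\in\cS$ and every admissible strategy,
\[
g(x)=\E_x\int_0^\infty e^{-qt}S_t\bigl[(q-\Gamma+\cM)g(U_t)+l_tg'(U_t)\bigr]\dd t .
\]
\emph{(ii)} We have $\cG f=R_q(f-\cM\cG f)$. In particular, $\cG$ is bounded from $L^\infty[0,\infty)$ to $\cS$.
\end{lem}

\begin{proof}
(i) Since $\sigma>0$, the process $U$ spends no time in Lebesgue-null sets, and It\^o's formula applies to $g$. Since $\sum_{d_i\le t}F(d_i-g_i)\le t\|\phi\|_\infty$, the process $S$ is the sum of its jumps, and
\[
-\Delta S_{d_i}=S_{d_i-}F(d_i-g_i)=\int_{g_i}^{d_i}S_s\,\phi(d_i-s)\,\dd s .
\]
Integration by parts applied to $e^{-qt}g(U_t)S_t$ gives
\[
g(x)=\E_x\int_0^\infty e^{-qt}S_t\bigl[(q-\Gamma)g(U_t)+l_tg'(U_t)\bigr]\dd t-\E_x\sum_{d_i<\infty}e^{-qd_i}g(U_{d_i})\Delta S_{d_i}.
\]
Let $d(s)$ be the end of the excursion containing $s$. The last term, with its sign, equals
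\[
\E_x\int_0^\infty\one_{\{U_s<0\}}S_s\,e^{-qd(s)}\phi(d(s)-s)\,g(U_{d(s)})\,\dd s=\E_x\int_0^\infty e^{-qs}S_s\,\cM g(U_s)\,\dd s ,
\]
because $U$ and $X$ have the same increments on $[s,d(s)]$.

(ii) Telescoping the product from the right gives
\[
1-S_t=\sum_{d_i\le t}F(d_i-g_i)\prod_{d_i<d_j\le t}\bigl(1-F(d_j-g_j)\bigr).
\]
Write $F(d_i-g_i)=\int_{g_i}^{d_i}\phi(d_i-s)\,\dd s$, and use the Markov property at $d(s)$ and then at $s$. This yields
\[
R_qf(x)-\cG f(x)=\E_x\int_0^\infty\one_{\{X_s<0\}}e^{-qd(s)}\phi(d(s)-s)\,\cG f(X_{d(s)})\,\dd s=R_q\cM\cG f(x).\qedhere
\]
\end{proof}

The HJB equation is therefore
\begin{equation}\label{hjb}
(q-\Gamma+\cM)w=K(1-w')^+\one_{[0,\infty)}\quad\text{a.e.\ on }\R .
\end{equation}

\begin{lem}\label{verif}
If $w\in\cS$ solves \eqref{hjb}, then $w\ge V$. If, in addition, $w'\ge1$ on $[0,b)$ and $w'\le1$ on $(b,\infty)$, then $w=V_b=V$.
\end{lem}

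\begin{proof}
For $l\in[0,K]$ we have $K(1-w')^++lw'\ge l$. Equality holds if $l=0$ and $w'\ge1$, or if $l=K$ and $w'\le1$. Apply Lemma~\ref{identity}(i).
\end{proof}

\subsection{The spectrally negative case}\label{secSN}

Assume (A), with $\phi$ of bounded support. Then $\cM g=g(0)\mu_0$, where $\mu_0=\cM1\ge0$. For some $t_0$ we have $\mu_0(y)\le\|\phi\|_\infty\P(\overline X_{t_0}\ge-y)$, so $\mu_0$ decays faster than every exponential at $-\infty$. Define
\[
H(x)=Ce^{\Phi x}-R_q\mu_0(x),\qquad C=1+R_q\mu_0(0).
\]
Then $H(0)=1$ and $(q-\Gamma+\cM)H=0$.

Let $a\ge0$. On $(-\infty,a]$, the function $R_q\one_{[a,\infty)}$ is a positive multiple of $e^{\Phi x}$. By Lemma~\ref{identity}(ii), $\cG\one_{[a,\infty)}$ is then a positive multiple of $H$ there. Hence $H\ge0$ and, for the uncontrolled process with first passage time $\tau_a^+$ above $a$,
\begin{equation}\label{defH}
\E_x\bigl[e^{-q\tau_a^+};\tau_a^+<\kappa\bigr]=H(x)/H(a),\qquad a>0,\ x\le a .
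\end{equation}
By \eqref{resolvent}, there is a constant $\alpha$ such that
\[
H(x)=\alpha e^{\Phi x}+\int_{-\infty}^0W(x-y)\mu_0(y)\,\dd y .
\]
Multiplying by $e^{-\Phi x}$ and letting $x\to-\infty$ shows that $\alpha\ge0$. So $H$ is nondecreasing on $\R$, and $H'$ is log-convex on $(0,\infty)$ by Lemma~\ref{known}(ii). The function
\begin{equation}\label{defh}
h(x)=\Phi_K\int_0^\infty e^{-\Phi_Ky}H'(x+y)\,\dd y,\qquad x\ge0,
\end{equation}
is therefore positive and log-convex. It tends to infinity and satisfies $H'=h-h'/\Phi_K$.

\begin{prop}\label{propA}
Let $b$ minimize $h$ on $[0,\infty)$, and set $G(x)=h(x\vee b)-h(b)$. Let $q\rho$ be the density of $-\underline Y_{\ee_q}$. Then $\pi_b$ is optimal, and $V$ equals
\begin{equation}\label{cand}
w=\frac{H-K\rho*G}{h(b)} .
\end{equation}
\end{prop}

\begin{proof}
We use the factorization of $Y$ with $r=q$, for which $\cK_+g=g-g'/\Phi_K$. It gives $\int_0^\infty e^{-\Phi y}\rho(y)\,\dd y=(\Phi_K-\Phi)/(K\Phi\Phi_K)$. Also, $G(x)-C\Phi\Phi_Ke^{\Phi x}/(\Phi_K-\Phi)$ is bounded and Lipschitz on $\R$. The exponential terms in \eqref{cand} therefore cancel, and $w\in\cS$.

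On $(-\infty,b]$ we have $w=H/h(b)$. On $(b,\infty)$,
\[
(q-\Gamma)(\rho*G)+K(\rho*G)'=G-G'/\Phi_K=H'-h(b).
\]
It follows that $(q-\Gamma+\cM)w=K(1-w')\one_{(b,\infty)}$. On $[0,b)$ we have $h'\le0$, so $H'\ge h\ge h(b)$ and $w'\ge1$. By Lemma~\ref{verif}, it remains to show that $w'(x)\le1$ for $x>b$.

Fix $x>b$ and consider the signed measure on $[b,x]$ given by
\[
m(\dd y)=\bigl(K\rho(x-y)-1\bigr)\dd y+\Phi_K^{-1}\delta_x(\dd y).
\]
From \eqref{cand} and $H'=h-h'/\Phi_K$ we obtain
\begin{align}
\int h'\,\dd m&=h(b)\bigl(1-w'(x)\bigr),\label{m1}\\
\int h\,\dd m&=h(b)\Bigl(\frac1{\Phi_K}+w(b)+K\int_0^{x-b}\rho(y)\,\dd y-w(x)\Bigr).\label{m2}
\end{align}
Let $\theta$ be the first passage time of $Y$ below $b$. Since $0\le w\le w(b)$ on $(-\infty,b]$, Dynkin's formula gives
\[
w(x)=\frac Kq\,\P(-\underline Y_{\ee_q}\le x-b)+\E_x\bigl[e^{-q\theta}w(Y_\theta)\bigr]\le K\int_0^{x-b}\rho(y)\,\dd y+w(b).
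\]
Hence \eqref{m2} is positive.

Since $\rho$ is nonincreasing, there is $y_0\in[b,x]$ such that $m\le0$ on $[b,y_0)$ and $m\ge0$ on $[y_0,x]$. The function $\ell=h'/h$ is nonnegative and nondecreasing on $[b,\infty)$. Therefore
\[
\int h'\,\dd m=\int\ell h\,\dd m\ge\ell(y_0)\int h\,\dd m\ge0 ,
\]
and \eqref{m1} gives $w'(x)\le1$.
\end{proof}

\subsection{Processes with positive jumps}

The following lemma is proved in Appendix~\ref{appA}.

\begin{lem}\label{solution}
Equation \eqref{hjb} has a solution $w\in\cS$ with $0\le w\le K/q$. On $[0,\infty)$, the functions $u=w'$ and $v=w''$ are Lipschitz and decay exponentially. If $\zeta$ is exponential with rate $p$, then $\cM w=pw\one_{(-\infty,0)}$.
\end{lem}

We write $f$ for the right-hand side of \eqref{hjb} and set $\beta=K\one_{\{u<1\}}$, so that $f'=-\beta v$ a.e.\ on $(0,\infty)$.

\begin{prop}\label{concave}
In cases \emph{(B)} and \emph{(C)}, $w$ is concave on $[0,\infty)$.
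\end{prop}

\begin{proof}
Case (C) is treated in Appendix~\ref{appB}. Assume (B), and use the factorization of $X$ with $r=q$. Equation \eqref{hjb} gives $\cK_+w=\rho*(f-\cM w)$. Differentiating at $x>0$, we obtain $I(x)=\delta_+v(x)+s(x)$, where
\begin{align*}
I(x)&=\int_0^x\bigl(1+\beta(t)\rho(x-t)\bigr)v(t)\,\dd t-\int_x^\infty\bar\Pi_+(t-x)v(t)\,\dd t,\\
s(x)&=-u(0)+f(0)\rho(x)-\int_{-\infty}^0\rho'(x-y)\,\cM w(y)\,\dd y .
\end{align*}
This identity extends to $[0,\infty]$ by taking limits. The function $\rho$ is nonincreasing and convex, and $\cM w\ge0$. Hence $s$ is nonincreasing, and the kernel defining $I$ satisfies the assumptions of Lemma~\ref{flux}. For a component $(a,a')$ of $\{v>0\}$ we have $v(a')=0\le v(a)$, so $I(a')\le I(a)$. Lemma~\ref{flux} gives $v\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, we may work with a regular model. Case (A) is Proposition~\ref{propA}. In cases (B) and (C), apply Lemma~\ref{verif} to the solution of Lemma~\ref{solution}, with $b=\inf\{x\ge0:w'(x)\le1\}<\infty$. Its hypotheses hold by Proposition~\ref{concave}.
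\end{proof}

\subsection{The value function in the spectrally negative case}\label{secexplicit}

We no longer assume that the model is regular. For an SNLP and any delay, the strong Markov property shows that \eqref{defH} defines a function $H$ up to a constant factor. Define $h$ by \eqref{defh}.

\begin{thm}\label{explicit}
Assume \emph{(A)}. If $X$ has bounded variation, assume also that its drift exceeds $K$. Then $H$ has a log-convex derivative on $(0,\infty)$, the optimal level $b^*$ can be chosen among the minimizers of $h$ on $[0,\infty)$, and
\[
V(x)=\frac1{h(b^*)}\Bigl(H(x)+K\one_{\{x>b^*\}}\int_{b^*}^x\mathbb W(x-y)\bigl(H'(y)-h(b^*)\bigr)\dd y\Bigr),\qquad x\in\R .
\]
\end{thm}

For an exponential delay, this is the formula of \cite{LoR}. For a fixed delay $r>0$, one may take $H(x)=\int_0^\infty W(x+z)\,z\,\P(X_r\in\dd z)$ for $x\ge0$, by \cite{CP}.

\begin{proof}
The law of $-\underline Y_{\ee_q}$ is $(q/\Phi_K)\mathbb W(\dd z)-q\mathbb W(z)\,\dd z$ \cite[Chapter 8]{K}. After an integration by parts, the formula becomes
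\begin{equation}\label{limitform}
h(b^*)V(x)=H(x)-\frac Kq\,\E\,G(x+\underline Y_{\ee_q}),\qquad G=h(\cdot\vee b^*)-h(b^*).
\end{equation}
Section~\ref{secSN} proves the assertions for the regular models considered there. In those models $e^{-\Phi x}H'(x)$ is also nonincreasing, being bounded and log-convex. We check that all these properties pass to the limit in each step of Proposition~\ref{reduction}.

Normalize by $H_n(1)=H(1)=1$. Without dividends, the bounds in that proof give $S^n_t\to S_t$ whenever $X_t>0$, and upward passage times converge. Thus $H_n\to H$ on $(0,\infty)$, and $H_n(x_n)\to H(x)$ for all $x$. The convex functions $H_n'$ then converge to $H'$ locally uniformly on $(0,\infty)$, which preserves both shape properties. The roots $\Phi<\Phi_K$ also converge, so $h_n\to h$ on $(0,\infty)$ by dominated convergence.

The limit $b^*$ of the minimizers $b_n$ is finite because $V\not\equiv0$. For $y>0$, convexity gives
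\[
2h_n(b_n+y)-h_n(b_n+2y)\le h_n(b_n)\le h_n(y).
\]
Since $h$ is continuous on $[0,\infty)$, it follows that $h_n(b_n)\to h(b^*)=\min h$. The monotone functions $G_n$ therefore converge to $G$ locally uniformly. Finally, $V^n(x_n)\to V(x)$ by \eqref{sandwich}, and \eqref{limitform} follows.
\end{proof}

\section{A counterexample}\label{seccounter}

We prove Theorem~\ref{counter}. The delay will be either very short or very long, so that a company that has survived the start of an excursion takes a new risk by returning to zero. Let $\lambda$ be the mass of $\nu$ and $\eta$ its right-continuous density. Choose $x_0>0$ with $J=\eta(x_0-)-\eta(x_0)>0$.

\subsection{A limiting value function}

Let $Z$ be the Cram\'er--Lundberg process with premium rate $c>0$ and claim measure $\nu$. Let $\ee$ be an independent exponential time with rate one. Let $M$ be the number of excursions of $Z$ that begin before $\ee$, and set $\omega(x)=\E_x2^{-M}$. We show that, for small $c$, $\omega$ is nondecreasing but not concave on $[0,\infty)$.

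Let $\varphi>0$ solve $c\varphi=1+\lambda-\int e^{-\varphi z}\nu(\dd z)$, and put $\varepsilon=c/(1+\lambda)$. For $x<0$,
\[
\omega(x)=\tfrac12\bigl(1-(1-\omega(0))e^{\varphi x}\bigr).
\]
For $x\ge0$, conditioning on the first claim or $\ee$, whichever comes first, gives
\[
(1+\lambda)\omega(x)=1+\int_0^\infty e^{-s}(\eta*\omega)(x+\varepsilon s)\,\dd s .
\]
As $0\le\omega\le1$, the function $\eta*\omega$ is $\eta(0)$-Lipschitz. So $\omega'$ is continuous on $[0,\infty)$ and bounded uniformly in $c$, and
\begin{gather}
(1+\lambda)\omega'(x)=\int_0^\infty e^{-s}k(x+\varepsilon s)\,\dd s,\label{omega}\\
k(x)=\int_0^x\eta(x-y)\omega'(y)\,\dd y+A\eta(x)-B\int_0^\infty e^{-s}\eta(x+s/\varphi)\,\dd s,\notag
\end{gather}
where $A=\omega(0)/2$ and $B=(1-\omega(0))/2$.

As $c\to0$, we have $\varphi\to\infty$, $\varepsilon\varphi\to1$, $\P(M\ge2)\to0$ and $\P(M=1)\to\lambda/(1+\lambda)$. Thus $(A,B)\to(A_0,B_0)$ with $A_0>B_0>0$. When $A\ge B$, \eqref{omega} gives $(1+\lambda)\inf\omega'\ge\lambda\min(\inf\omega',0)$, the infima being over $[0,\infty)$. Hence $\omega'\ge0$ there.

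The first term of $k$ is Lipschitz uniformly in $c$. Therefore, boundedly in $y\in\R$,
\[
k(x_0-\varepsilon y)-k(x_0)\longrightarrow J\bigl(A_0-B_0+B_0e^{-y}\bigr)\one_{\{y>0\}} .
\]
By \eqref{omega}, for $y>0$,
\[
(1+\lambda)\bigl(\omega'(x_0-\varepsilon y)-\omega'(x_0)\bigr)\longrightarrow J\bigl((A_0-B_0)(1-e^{-y})+B_0ye^{-y}\bigr).
\]
The limit is strictly decreasing for $y>A_0/B_0$. We can thus fix $c>0$ and $0<x_1<x_3$ such that $0\le\omega'(x_1)<\omega'(x_3)$. Choose $\vartheta>0$ with $\vartheta\omega'(x_1)<1<\vartheta\omega'(x_3)$. Then there is $x_2\in(x_1,x_3)$ such that
\begin{equation}\label{dip}
\vartheta\omega(x_2)-x_2<\min_{i=1,3}\bigl(\vartheta\omega(x_i)-x_i\bigr).
\end{equation}

\subsection{The control problems}

Let $N$ be a Poisson process with rate one, independent of $Z$, whose first jump is at $\ee$. For $n>\vartheta/c$, take
\[
X=Z+nN,\qquad q=\frac1n,\qquad K=\frac\vartheta n,\qquad 1-F(s)=\tfrac12\bigl(e^{-ns}+e^{-s/n}\bigr).
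\]
Let $V^n$ be the value function. We claim that $V^n\to\vartheta\omega$ on $(0,\infty)$.

Under any strategy, $0\le Z-U\le K\ee$ before $\ee$, and $U$ increases between claims. Almost surely, $Z$ is nonzero just before and just after each claim. So, for all $n$ beyond a random index that does not depend on the strategy, the excursions of $U$ and $Z$ before $\ee$ begin at the same times, and $U_\ee>0$. The lengths of these excursions of $U$ are at most $\ee$, and they are bounded away from zero because $U\le Z$ before $\ee$. Hence $S_\ee\to2^{-M}$ a.s., uniformly over strategies.

The dividends paid before $\ee$ are at most $K\ee$, and $K/q=\vartheta$. This gives $\limsup V^n\le\vartheta\omega$. For the reverse bound, pay nothing before $\ee$ and then pay at rate $K$ until the surplus becomes negative. The probability that it ever does so tends to zero. Indeed, $U_\ee\to\infty$, and for large $n$ the later increments dominate those of a fixed L\'evy process drifting to $+\infty$. The claim follows.

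Now suppose that $\pi_b$ is optimal in the $n$th problem. Put $l(x)=K\one_{\{x>b\}}$ and $Q=V_b(\cdot+n)+\eta*V_b$. Conditioning on the first jump shows that $V_b$ is Lipschitz on $[0,\infty)$. Hence $Q$ is continuous there, and $V_b$ is continuously differentiable on $(0,\infty)\setminus\{b\}$ with
\[
(c-l)V_b'+l+Q=(q+\lambda+1)V_b .
\]
Consider paying at a constant rate $\tilde l\in\{0,K\}$ until time $t$ or the first jump, and following $\pi_b$ afterwards. Optimality of $\pi_b$, with $t\downarrow0$, gives $(c-\tilde l)V_b'+\tilde l+Q\le(q+\lambda+1)V_b$. Subtracting, we get $(\tilde l-l)(1-V_b')\le0$. Thus $V^n(x)-x$ is nondecreasing on $[0,b]$ and nonincreasing on $[b,\infty)$. For large $n$ this contradicts \eqref{dip}, which proves Theorem~\ref{counter}.\qed

\appendix

\section{Proof of Lemma~\ref{solution}}\label{appA}

Fix $C>0$. The set $\{f\in L^\infty(\R):0\le f\le C\one_{[0,\infty)}\}$ is convex, and compact and metrizable for the weak$^*$ topology. Consider the self-map
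\[
f\longmapsto\one_{[0,\infty)}\min\bigl\{C,\,K(1-(\cG f)')^+\bigr\}.
\]
If $f_n\to f$ weakly$^*$, then $\cG f_n\to\cG f$ pointwise, because the kernel of $\cG$ is dominated by that of $R_q$. The sequence $\cG f_n$ is bounded in $\cS$, so its derivatives converge locally uniformly. The map is thus continuous, and the Schauder--Tychonoff theorem gives a fixed point $f$.

Set $w=\cG f\ge0$. By Lemma~\ref{identity}(ii), $(q-\Gamma+\cM)w=f$. We can write $f=\tilde\beta(1-w')$ with $0\le\tilde\beta\le K$. The function $g=K/q-w$ satisfies
\[
(q-\Gamma)g+\tilde\beta g'=K-\tilde\beta+\cM w\ge0,
\]
so $w\le K/q$ by \eqref{max}. The equation now gives $\|w''\|_\infty\le C_1(1+\|w'\|_\infty)$, with $C_1$ independent of $C$. Together with Landau's inequality $\|w'\|_\infty^2\le4\|w\|_\infty\|w''\|_\infty$, this bounds $\|w'\|_\infty$ independently of $C$. For large $C$ the truncation is inactive, and $w$ solves \eqref{hjb}.

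By Lemma~\ref{verif}, $w$ dominates the performance of paying at rate $K$ until the surplus first becomes negative. Thus, for $x\ge0$,
\[
0\le K/q-w(x)\le(K/q)\,\P(-\underline Y_{\ee_q}>x).
\]
The right-hand side decays exponentially, because $\eta$ does. Landau's inequality on $[x,\infty)$ shows that $u$ decays exponentially. Solving \eqref{hjb} for $w''$ then shows that $v$ is Lipschitz on $[0,\infty)$ and decays exponentially. Finally, if $\phi=p(1-F)$, then \eqref{ext} gives $\cM w=pw$ on $(-\infty,0)$.\qed

\section{Proof of Proposition~\ref{concave} in case (C)}\label{appB}

Here the HJB equation is $(q+p\one_{(-\infty,0)}-\Gamma)w=f$. For $\varepsilon>0$, the function $w(\cdot+\varepsilon)$ is a supersolution. Subtracting and applying \eqref{max} shows that $w$ is nondecreasing. In particular, $u(0)\ge0$.

Use the factorization of $X$ with $r=p+q$. Since $(r-\Gamma)w$ vanishes on $(-\infty,0)$, so does $\cK_+w=\rho*(r-\Gamma)w$. This is an analytic counterpart of the identities of Albrecher \& Ivanovs \cite{AI}. Hence
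\begin{equation}\label{vanish}
\cK_+u=0\quad\text{a.e.\ on }(-\infty,0).
\end{equation}
Set $N=q+\bar\nu$ and $T=q+\bar\Pi_-$. The function $T\ge q$ is nonincreasing and log-convex, with $T'=-\Upsilon$. By \eqref{vigon}, $\eta=\cK_+\Upsilon$ and
\begin{equation}\label{NT}
N(x)=T(x)+\delta_+\Upsilon(x)+\int\bigl(T(x)-T(x+z)\bigr)\Pi_+(\dd z).
\end{equation}

\emph{Step 1: an equation for $v$.} Differentiating the HJB equation gives, for a.e.\ $x>0$,
\begin{multline*}
\tfrac{\sigma^2}2v'(x)+(\gamma-\beta(x))v(x)=\int_0^xN(x-t)v(t)\,\dd t-\int_x^\infty\bar\nu_+(t-x)v(t)\,\dd t\\
+u(0)N(x)-\int_{-\infty}^0\eta(x-y)u(y)\,\dd y .
\end{multline*}
In the last integral, substitute $\eta=\cK_+\Upsilon$, and move $\cK_+$ onto $u$ by an integration by parts and a translation. By \eqref{vanish}, only boundary terms remain:
\[
\int_{-\infty}^0\eta(x-y)u(y)\,\dd y=\delta_+\Upsilon(x)u(0)+\int\Pi_+(\dd z)\int_0^z\Upsilon(x+z-t)u(t)\,\dd t .
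\]
The inner integral equals $u(0)(T(x)-T(x+z))+\int_0^z(T(x)-T(x+z-t))v(t)\,\dd t$. Using \eqref{NT}, we arrive at
\begin{equation}\label{veq}
\tfrac{\sigma^2}2v'+(\gamma-\beta)v=T\cdot\bigl(I+u(0)\bigr),\qquad I(x)=\int_0^\infty\Lambda(x,t)v(t)\,\dd t,
\end{equation}
where, for $x>0$,
\[
T(x)\Lambda(x,t)=N(x-t)\one_{\{t<x\}}-\bar\nu_+(t-x)\one_{\{t>x\}}-\int_{(t,\infty)}\bigl(T(x)-T(x+z-t)\bigr)\Pi_+(\dd z).
\]
The kernel $\Lambda$ is bounded, and $I$ is continuous on $(0,\infty)$.

\emph{Step 2: monotonicity of the kernel.} For $x>t$, \eqref{NT} gives
\[
T(x)\Lambda(x,t)=T(x-t)+\delta_+\Upsilon(x-t)+\int\Pi_+(\dd z)\int_0^{z\wedge t}\Upsilon(x-t+s)\,\dd s .
\]
By log-convexity, for $a\ge0$ the functions $T(x-a)/T(x)$ and $\Upsilon(x-a)/T(x-a)$ are nonincreasing in $x$, and so is their product. Therefore $\Lambda(\cdot,t)$ is nonincreasing and at least one on $(t,\infty)$. Define $\Lambda(\infty,t)$ as its limit.

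For $0<x<t$,
\[
-\Lambda(x,t)=\bar\Pi_+(t)+\frac1{T(x)}\Bigl(\bar\nu_+(t-x)-\int_{(t,\infty)}T(x+z-t)\,\Pi_+(\dd z)\Bigr).
\]
The expression in parentheses is nondecreasing in $x$. It is nonnegative at $x=0$, by the second identity in \eqref{vigon}. As $1/T$ is nondecreasing, $\Lambda(\cdot,t)$ is nonpositive and nonincreasing on $(0,t)$. Define $\Lambda(0,t)=0$. Then $\Lambda$ satisfies the assumptions of Lemma~\ref{flux}.

\emph{Step 3: the endpoints.} By \eqref{veq}, $v$ is differentiable at each of its zeros in $(0,\infty)$, and the equation holds there. Let $(a,a')$ be a component of $\{x>0:v(x)>0\}$.

If $a>0$, then $v(a)=0$ and $v'(a)\ge0$, so $I(a)\ge-u(0)$. If $a=0$, then $I(a)=0\ge-u(0)$.

If $a'<\infty$, then $v(a')=0$ and $v'(a')\le0$, so $I(a')\le-u(0)$. Finally, \eqref{veq} shows that $v'$ has a limit at infinity. This limit is zero because $v$ is bounded, and so $I(\infty)=-u(0)$.

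In every case $I(a')\le I(a)$, and Lemma~\ref{flux} gives $v\le0$.\qed

\end{document}
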